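\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage{titlesec}
\titleformat{\section}{\scshape\filcenter}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.5em}{}[.]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\M}{\mathcal{M}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{The Reach of Incomplete Information\\ in Centralized Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far incomplete information can move the Deferred Acceptance mechanism from stability. In any one-to-one market, any non-wasteful matching is an equilibrium outcome with probability arbitrarily close to one after two firms and two workers enter and one entrant's second choice is made uncertain. One entering pair is not enough for this. One pair and two states do suffice to produce instability in every market with a unique stable matching and at least two workers.
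\end{abstract}

\section{Introduction}

\subsection{Overview}

This paper asks which matchings a stable clearinghouse can produce when participants are unsure of one another's preferences. Under complete information the answer is narrow. If firms report truthfully to the firm-proposing Deferred Acceptance algorithm (DA), every equilibrium outcome is stable \citep{roth84}. \citet{fry}, henceforth FRY, showed that this conclusion is fragile. They take a balanced market that satisfies the Sequential Preference Condition (SPC), add one firm, one worker, and a second state, and obtain an equilibrium that is unstable in both states (their Proposition~3). In assortative markets, they use $k$ added pairs to move workers up by $k$ ranks (their Proposition~4). These constructions deliver particular matchings in particular markets.

We have two main findings. First, almost any matching can be obtained. Call a matching non-wasteful if no worker prefers a vacant firm to his assignment; every perfect matching qualifies. In any market, any non-wasteful matching arises with probability at least $1-\varepsilon$ in an equilibrium in weakly undominated strategies, once two firms and two workers are added (Proposition~\ref{p:main}). The added agents leave the stable matchings intact, and the only uncertainty is the second choice of one added firm. Second, the instability found by FRY needs neither the SPC nor balance. One added pair and two states generate it in every market with a unique stable matching and at least two workers (Proposition~\ref{p:two}).

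It is natural to hope for both findings at once, so that one pair and two states would deliver every matching. We show that each part of this hope fails. One pair is not enough, and Proposition~\ref{p:main} as stated needs two entrants on each side (Proposition~\ref{p:entrants}). The number of states must grow linearly with the market, as it does in our construction, and non-wastefulness cannot be dropped (Proposition~\ref{p:limits}).

The perturbation in Proposition~\ref{p:main} is small in head count and in probability, but not in payoffs. With $n$ workers, one added firm is worth an amount of order $n/\varepsilon$ to each of them. Proposition~\ref{p:limits} shows that this order is also unavoidable.

\subsection{Related Literature}

The model and the notion of an augmented economy are those of FRY, and we are not aware of later work that strengthens their fragility results.\footnote{We follow the numbering of their July 2021 version.} We also borrow their central idea: a worker forgoes a blocking partner in one state because the rejection pays off in another. Two of the three cases in our proof of Proposition~\ref{p:two} adapt their Example~2. We locate the agents to whom it applies using the rotation argument familiar from \citet{gi}.

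\citet{roth89} first showed that complete-information results on stable mechanisms can fail under incomplete information. \citet{em07} tie singleton cores to truth-telling being an ordinal Bayesian Nash equilibrium. \citet{em15} show that any ordinal equilibrium is a Nash equilibrium state by state, so unstable equilibria like ours must depend on cardinal utilities. \citet{alcalde} obtains every individually rational matching as a Nash equilibrium outcome under complete information, but allows dominated reports, which we exclude.

That rare states can overturn a game-theoretic prediction is a theme of \citet{fkl}. \citet{rudov} studies a different kind of fragility, arising from decentralized blocking dynamics.

\section{The Model}

\subsection{The Matching Economy}

A \emph{market} $\M$ consists of firms $F=\{f_1,\dots,f_m\}$, workers $W=\{w_1,\dots,w_n\}$, and match utilities. Preferences are strict, being unmatched is worth zero, and every partner is worth a positive amount. We write $u_w(f)$ for worker $w$'s utility from firm $f$, and $\varnothing$ for being unmatched. Let $\bar u$ be the largest worker utility in $\M$. Let $\delta>0$ be the smallest gap between two utilities of the same worker, including his utility from $\varnothing$.

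A firm and a worker \emph{block} a matching if each prefers the other to his or her assignment. A matching is \emph{stable} if no pair blocks it. It is \emph{non-wasteful} if no unmatched firm belongs to a blocking pair \citep{bs}. In particular, a non-wasteful matching matches all firms or all workers. A market satisfies the SPC of \citet{eeckhout} if one side can be exhausted by repeatedly removing a firm and a worker who are each other's first choice among those remaining. This is sufficient, but not necessary, for a unique stable matching.

An \emph{augmented economy} of $\M$ adds finitely many firms and workers, called \emph{entrants}, and a finite set of states with a full-support prior. Each state specifies a market on all participants, with three restrictions: all partners remain acceptable, utilities between original participants are those of $\M$, and workers' utilities are the same in every state. FRY also require two states and a unique stable matching in each; we say so when we impose this.

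The economy is \emph{core-preserving} if, in every state, each stable matching assigns the original participants exactly as some stable matching of $\M$ does.

\subsection{The Game and Equilibrium Concept}

Firms observe the state and workers do not. Everyone submits an ordered list of acceptable partners, and the firm-proposing DA of \citet{gs} determines the matching. Truth-telling is weakly dominant for firms. A worker's list is weakly undominated exactly when it begins with his favorite firm \citep{gsot,rs}.

Accordingly, an \emph{equilibrium} is a pure Bayesian Nash equilibrium in which firms are truthful and each worker lists his favorite firm first. A deviating worker may submit any list. An equilibrium \emph{implements} a matching $\nu$ of $\M$ in a state if every original participant receives his or her assignment under $\nu$ there. Stability refers to true preferences unless we say otherwise.

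\section{Motivating Example}

We begin with a market in which stability might seem hardest to upset.

\begin{example}
There are two firms and two workers, and $f_i$ and $w_i$ are each other's first choice. Worker $w_i$ gets $2$ from $f_i$ and $1$ from the other firm. We implement the matching $\nu=\{(f_1,w_2),(f_2,w_1)\}$, which gives everyone the worse partner.

Add firms $a,b$ and workers $x,y$. States $0,1,2$ have probabilities $0.9$, $0.05$, $0.05$. Preferences and workers' reports are as follows.
\[
\begin{array}{l|l@{\qquad\quad}l|l|l}
\text{Firm}&\text{Preference}&\text{Worker}&\text{Preference}&\text{Report}\\ \hline
f_1&w_1,w_2,y,x&w_1&a,b,f_1,f_2&a,f_2,b\\
f_2&w_2,w_1,y,x&w_2&a,b,f_2,f_1&a,f_1,b\\
b&y,w_1,w_2,x&x&b,a,f_1,f_2&b,a,f_1,f_2\\
a\text{ in state }0&x,y,w_1,w_2&y&a,b,f_1,f_2&a,f_1,f_2\\
a\text{ in state }i&x,w_i,y,w_{3-i}&&&
\end{array}
\]
Workers $w_1,w_2,y$ value $a$ at $100$ and $b$ at $4$. In every state, the unique stable matching consists of $(f_1,w_1)$, $(f_2,w_2)$, $(a,x)$, and $(b,y)$.

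Under the reports, $f_1$ and $f_2$ settle with their partners under $\nu$. Firm $b$ is rejected by $y$, $w_1$, and $w_2$, and reaches $x$, who then releases $a$. In state $0$, firm $a$ goes to $y$ and the outcome is $\nu$. In state $i$, she goes to $w_i$, and $y$ takes the firm that $w_i$ gives up.

Why does $w_1$ turn down $f_1$? His expected payoff is $0.95\cdot1+0.05\cdot100=5.95$. Were he to hold $f_1$, worker $w_2$ would be left without a partner and would hold $b$. Firm $b$ would never reach $x$, firm $a$ would never be released, and $w_1$ would earn $2$. Holding $b$ himself has the same effect and earns $4$. The same reasoning applies to $w_2$, and it also stops $y$ from holding $b$.\hfill$\triangle$
\end{example}

\section{Fragility Results}

In the example, firm $b$ passes every worker and stops at any vacancy. One such firm can monitor a market of any size.

\begin{proposition}\label{p:main}
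Let $\M$ be any market with $n$ workers, let $\nu$ be any non-wasteful matching of $\M$, and let $\varepsilon>0$. There is a core-preserving augmented economy with two entrant firms, two entrant workers, and $n+1$ states, in which only the preferences of one entrant firm depend on the state. It has an equilibrium such that:
\begin{enumerate}
\item $\nu$ is implemented with probability at least $1-\varepsilon$;
\item in every state, all original workers but at most one receive their assignments under $\nu$;
\item in every state, the reported preferences have a unique stable matching.
\end{enumerate}
If $\M$ has a unique stable matching, then all states have the same unique stable matching.
\end{proposition}

Intuitively, each original worker holds a lottery ticket for firm $a$, and the lottery is run only if nobody takes a firm that $\nu$ assigns to someone else. A worker who does so creates a vacancy, the vacancy catches $b$, and $a$ stays put. Worker $y$ has two roles. He receives $a$ when no original worker wins. When one does win, $y$ absorbs the displaced firm before she can tempt anybody else. Non-wastefulness covers the one deviation that creates no vacancy, namely taking an unmatched firm.

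Proposition~\ref{p:main} applies to a perfect matching that is best for the workers, and equally to one that is worst for them. In an assortative $n\times n$ market it delivers all $n!$ perfect matchings. For any $k<n$, it delivers the cyclic shift that moves $n-k$ workers up by $k$ ranks. FRY move $n-k-1$ workers up by $k$ ranks using $k$ entrant pairs, whereas two pairs suffice here for every $k$. The remaining workers move down in our case, although the proof shows that every worker's expected payoff exceeds his stable payoff.

We next return to the exact setting of FRY, with one entrant pair and two states. Call a market \emph{conflict-free} if it has a stable matching that gives every worker, and every matched firm, his or her first choice.

\begin{proposition}\label{p:two}
Let $\M$ be any market with a unique stable matching and at least two workers, and let $p\in(0,1)$. There is an augmented economy with one entrant firm, one entrant worker, and two states of probabilities $p$ and $1-p$, each with a unique stable matching. It has an equilibrium such that:
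\begin{enumerate}
\item the outcome is unstable in state $2$;
\item the outcome is also unstable in state $1$, unless $\M$ is conflict-free and has more firms than workers;
\item in both states, the reported preferences have a unique stable matching.
\end{enumerate}
\end{proposition}

The exception in part 2 never applies to balanced markets. Thus the instability in FRY's Proposition~3 holds without the SPC.\footnote{FRY note, without giving the argument, that their analysis extends to imbalanced markets. Their Proposition~3 also describes the full set of equilibria of the economies they construct. We do not address that question.} The SPC gives FRY two ``last'' pairs on which to build. In its absence, we use the fact that a unique stable matching admits no improving cycle, and build at the end of an improving path. Making the entrant firm the favorite of all uninvolved workers lets them submit short undominated lists, which keeps the rest of the market from reacting.

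\section{Limits to Fragility}

We now show that the ingredients of Proposition~\ref{p:main} are needed, starting with the entrants.

\begin{proposition}\label{p:entrants}
There is a $4\times4$ market satisfying the SPC, and a perfect matching $\nu$ of it, such that no equilibrium implements $\nu$ with probability above $8/9$ in any augmented economy that
\begin{enumerate}
\item has at most one entrant on each side; or
\item has at most one entrant worker and is core-preserving; or
\item has at most one entrant firm and state-independent preferences for the original firms.
\end{enumerate}
\end{proposition}

Parts 2 and 3 show that Proposition~\ref{p:main} needs two entrants on each side, however many are added to the other side. Part 1 shows that one pair fails even if the stable matchings may change and all firms' rankings of the entrants may be uncertain. We do not know whether three entrants suffice once those two restrictions are lifted, or whether mixed strategies would help.

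The remaining ingredients are the number of states, the size of the prize, and non-wastefulness.

\begin{proposition}\label{p:limits}
Let $k\ge1$.
\begin{enumerate}
\item Let $\nu$ be a matching of $\M$ at which $B\ge1$ workers belong to blocking pairs, and let $0<\varepsilon\le\delta/(2(\delta+\bar u))$. Suppose that an augmented economy with $k$ entrant firms has an equilibrium that implements $\nu$ with probability at least $1-\varepsilon$. Then it has at least $1+B/k$ states, and some original worker values some entrant firm at $\delta B/(2k\varepsilon)$ or more.
\item Let $\M$ have one worker and more than $k(k+1)$ firms. No equilibrium of an augmented economy with at most $k$ entrant workers implements the empty matching in any state.
\end{enumerate}
\end{proposition}

In a conflict-free market, a perfect matching that moves every worker has $B=n$. Two entrant firms then require at least $1+n/2$ states and a prize of at least $\delta n/(4\varepsilon)$. Our construction uses $1+n$ states and a prize of $3\bar un/\varepsilon$. Part 2 shows that no fixed number of entrants can implement all wasteful matchings.

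\section*{Appendix -- Proofs}

We use three standard facts. They hold for arbitrary strict lists; see \citet{gi} and \citet{rs}.

\begin{fact}[\citealp{gs,mw71}]\label{f:order}
DA may be run one proposal at a time, in any order. The set of proposals made does not depend on the order, and the outcome is the firm-optimal stable matching for the reports.
\end{fact}

Fact~\ref{f:order} lets us \emph{replay} a run. Take an initial segment of a run and change one worker's list. If he still rejects every firm that he rejected in the segment, at the same time or earlier, then every proposal in the segment is still made.

\begin{fact}[\citealp{mw70}]\label{f:rural}
All stable matchings leave the same agents unmatched.
\end{fact}

\begin{fact}\label{f:opp}
Let $\lambda$ and $\lambda'$ be stable, and let $f$ and $w$ be matched to each other under $\lambda$ but not under $\lambda'$. Then one of the two strictly prefers $\lambda$ and the other strictly prefers $\lambda'$.
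\end{fact}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Shrinking $\varepsilon$ if necessary, assume $\varepsilon\le\delta/(\delta+\bar u)$, so that $\varepsilon\le1/2$. Put $H=3\bar un/\varepsilon$. Call an original firm \emph{filled} if $\nu$ matches her, and \emph{vacant} otherwise. If some worker is unmatched under $\nu$, there are no vacant firms.

\step{The economy.} Add firms $a,b$ and workers $x,y$. State $0$ has probability $1-\varepsilon$, and each state $j\in\{1,\dots,n\}$ has probability $\varepsilon/n$. Firms' preferences are as follows.
\begin{itemize}
\item In state $0$, firm $a$ ranks $x,y,w_1,\dots,w_n$. In state $j$, she moves $w_j$ up to second place.
\item Firm $b$ ranks $y,w_1,\dots,w_n,x$.
\item A filled firm $f$ ranks $y$ immediately below $\nu(f)$, and $x$ last. A vacant firm ranks $y,x$ last, in that order.
\end{itemize}
Worker $y$ and all original workers value $a$ at $H$ and $b$ at $2\bar u$. Worker $y$ values original firms at no more than $\bar u$, and prefers filled firms to vacant ones. Worker $x$ ranks $b$ first and $a$ second.

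\step{Stable matchings.} Firm $a$ ranks $x$ first, so in a stable matching $x$ has $a$ or $b$. Likewise $y$ has $a$ or $b$. If $x$ had $b$, then $b$ would block with $w_1$. Hence $(a,x)$ and $(b,y)$ are matched, and the remainder is a stable matching of $\M$. Conversely, adding these two pairs to a stable matching of $\M$ gives a stable matching: $a$ and $b$ have their first choices, and $x$ and $y$ prefer no original firm to their partners. This proves core preservation and the last sentence of the proposition.

\step{Reports and outcome.} An original worker $w$ reports $(a,\nu(w),b)$ if $\nu$ matches him, and $(a)$ otherwise. Worker $x$ is truthful. Worker $y$ reports his true list with $b$ deleted. Everyone lists his favorite first.

Consider any matching that is stable for these reports. A filled firm $f$ is listed only by $\nu(f)$, $y$, and $x$, and she ranks $\nu(f)$ highest of the three. So every worker $w$ matched by $\nu$ has $a$ or $\nu(w)$. Firm $b$ can therefore be matched only to $x$, and she is, since he lists her first. Firm $a$ is then matched to her second choice, who lists her first. All remaining original workers have their assignments under $\nu$. In state $j$, worker $y$ has $\nu(w_j)$, which may be $\varnothing$.

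The matching is thus unique, and by Fact~\ref{f:order} it is the outcome of DA. Parts 1--3 follow. Each original worker expects at least $(\varepsilon/n)H=3\bar u$, and $y$ expects at least $(1-\varepsilon)H\ge3\bar u$. Worker $x$ always has his favorite firm.

\step{Incentives.} Let one worker other than $x$ change his report. Run DA as follows. Firm $a$ first proposes to $x$, who holds her. The other firms then make all their proposals, except that a proposal by $b$ to $x$ is postponed. Call this the \emph{first phase}; it is the same in all states. If it ends with some worker holding $b$, the algorithm has ended. Otherwise $b$ proposes to $x$ and stays with him, and $a$ proposes to her second choice.

Suppose the deviator is $w_i$. In the first phase, a filled firm $f\ne\nu(w_i)$ is never rejected by $\nu(f)$, so she ends with $\nu(f)$ or with $w_i$. There are three cases, according to what $w_i$ holds at the end of the phase.

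(i) He holds $b$, or a filled firm $f\ne\nu(w_i)$. In the latter event, $\nu(f)$ has received neither $f$ nor $a$, so he has not rejected $b$, and $b$ is held by some worker. Either way the algorithm has ended. Worker $w_i$ earns at most $2\bar u<3\bar u$.

(ii) He holds $\nu(w_i)$, which may be $\varnothing$. Every other original worker holds his assignment under $\nu$, so $b$ reaches $x$. In a state $j\notin\{0,i\}$, worker $w_j$ takes $a$, and his firm, if any, is accepted by $y$. In these states and in state $0$, worker $y$ releases at most a vacant firm, who has already passed every original worker. So in every state other than $i$, worker $w_i$ receives no further proposal and keeps $\nu(w_i)$. In state $i$ he already had his favorite. He does not gain.

(iii) He holds a vacant firm, or holds nothing although $\nu$ matches him. By non-wastefulness, this is worth at most $u_{w_i}(\nu(w_i))-\delta$. Again $b$ reaches $x$. In state $0$, worker $y$ takes $a$ and releases at most one firm, either $\nu(w_i)$ or a vacant firm. She has already proposed to $w_i$, and nobody else accepts her. So $w_i$ loses at least $\delta$ in state $0$. He cannot gain in state $i$. In any other state $j$, firm $a$ stays with $w_j$ and $b$ stays with $x$, so he gains at most $\bar u$. His net gain is at most $-(1-\varepsilon)\delta+\varepsilon\bar u\le0$.

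Finally, suppose the deviator is $y$. If he holds $b$ at the end of the first phase, he earns $2\bar u<3\bar u$. Otherwise $b$ ends with $x$. In state $0$, worker $y$ already had his favorite. In state $j$, firm $a$ stays with $w_j$, and the only original firms that can propose to $y$ are $\nu(w_j)$ and the vacant firms. He already had the best of these.
\end{proof}

Given a matching $\mu$, say that an agent \emph{covets} anyone whom he or she prefers to his or her assignment under $\mu$. An unmatched agent covets everybody on the other side.

\begin{lemma}\label{l:path}
Let $\mu$ be the unique stable matching of $\M$.
\begin{enumerate}
\item[(a)] If some firm is coveted, there is a coveted firm $g$ with the following property. Her favorite worker $z$ among those who covet her is either unmatched or matched to a firm that nobody covets.
\item[(b)] If all workers are matched and some matched firm covets a worker, there is a worker $z$ with the following properties. Firm $\mu(z)$ covets some worker, and either no firm covets $z$ or his favorite among the firms that covet him is unmatched.
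\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a coveted firm $g$, let $z(g)$ be her favorite among the workers who covet her. If the claim fails, $g\mapsto\mu(z(g))$ maps coveted firms to coveted firms, so it has a cycle. Rematch each $g$ on the cycle with $z(g)$. No worker is worse off, so if $(f,w)$ blocks the new matching, then $w$ covets $f$ under $\mu$. If $f$ is on the cycle, she prefers $z(f)$ to $w$. If not, she prefers $\mu(f)$ to $w$, because $\mu$ is stable. The new matching is therefore stable, contradicting uniqueness.

(b) Let $S\neq\emptyset$ be the set of workers whose partner covets someone. If the claim fails, each $z\in S$ has a favorite $t(z)$ among the firms that covet him, and she is matched. Then $z\mapsto\mu(t(z))$ maps $S$ to itself and has a cycle. The argument in (a), with the sides exchanged, gives a second stable matching.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:two}]
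Let $\mu$ be the stable matching of $\M$. Add a firm $\varphi$ and a worker $\omega$. Unless stated otherwise, original firms rank $\omega$ last and original workers rank $\varphi$ first. Unspecified rankings are arbitrary. There are three cases.

\step{Case A: some firm is coveted.} Take $g$ and $z$ from Lemma~\ref{l:path}(a). By stability, $g$ is matched. Let $v=\mu(g)$ and $r=\mu(z)$, where possibly $r=\varnothing$.

\step{Case B: no firm is coveted, but some matched firm covets a worker.} Every worker is matched to his favorite firm. Take $z$ from Lemma~\ref{l:path}(b). Let $g=\mu(z)$, and let $v$ be a worker whom $g$ covets. Let $r$ be $z$'s favorite among $\mu(v)$ and the unmatched firms.

\step{Case C: $\M$ is conflict-free.} We treat this case last.

\step{The economy in Cases A and B.} In both cases, $g$ prefers $v$ to $z$, and $z$ prefers $g$ to $r$. Moreover,
\begin{equation}\label{e:P}
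\text{$z$ weakly prefers $r$ to each firm $f\ne g$ that covets him or is $\mu(z)$ or $\mu(v)$.}
\end{equation}
This follows from stability in Case A, and from the choice of $z$ and $r$ in Case B.

Firm $\varphi$ ranks $\omega,z,v$ first, in that order. Firm $g$ ranks $\omega$ immediately above $z$ in state $1$, and immediately below $z$ in state $2$. Worker $z$ ranks $\varphi$ immediately above $r$. Worker $\omega$ ranks $g,\varphi,r$ first, in that order, omitting $r$ if $r=\varnothing$. Choose the utilities from $\varphi$ close enough to those from $r$ that
\begin{equation}\label{e:util}
u_z(\varphi)<p\,u_z(r)+(1-p)\,u_z(g),\qquad
u_\omega(\varphi)<p\,u_\omega(g)+(1-p)\,u_\omega(r).
\end{equation}

\step{Each state has a unique stable matching.} Let $\lambda$ be stable. Since $\varphi$ ranks $\omega$ first, $\lambda(\omega)$ is $\varphi$ or $g$. If it is $\varphi$, the remainder is stable in $\M$, so $\lambda$ equals $\mu^+:=\mu\cup\{(\varphi,\omega)\}$. If it is $g$, then $z$ has $\varphi$ or a better firm, as otherwise $(\varphi,z)$ blocks.

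In Case A, $\mu^+$ is stable because $g$ prefers $v$ to $\omega$. Suppose $\lambda(\omega)=g$. Then $z$ prefers $\lambda$ to $\mu^+$. If $r=\varnothing$, this contradicts Fact~\ref{f:rural}. Otherwise $r$ prefers $\mu^+$, by Fact~\ref{f:opp}. By Facts~\ref{f:rural} and~\ref{f:opp}, she has a partner under $\lambda$ who prefers $\lambda$. He is an original worker who covets $r$, contradicting the choice of $z$.

In Case B and state $2$, $\lambda(\omega)=g$ is impossible because $(g,z)$ would block.

In Case B and state $1$, $(g,\omega)$ blocks $\mu^+$, so $\lambda(\omega)=g$. Let $\mu'$ be $\mu$ with $(g,z)$ replaced by $(g,\omega)$ and $(\varphi,z)$. This matching is stable. Worker $\omega$ has his favorite, $z$ does not block by \eqref{e:P}, and the other workers prefer only $\varphi$, who prefers $z$.

Suppose $z$ has a firm better than $\varphi$ under $\lambda$. Then $\lambda(v)=\varphi$, so $v$ prefers $\lambda$ to $\mu'$. By Facts~\ref{f:rural} and~\ref{f:opp}, some worker prefers $\mu(v)$ to his partner under $\mu'$, and there is no such worker. Hence $\lambda(z)=\varphi$. Now replace $(g,\omega)$ and $(\varphi,z)$ in $\lambda$ by $(g,z)$. The result is stable in $\M$: worker $z$ has his favorite, and any other blocking pair would block $\lambda$. So the result is $\mu$, and $\lambda=\mu'$.

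\step{Reports and outcome in Cases A and B.} Worker $\omega$ reports $(g,r)$. Worker $z$ reports his favorite firm, then $g$, then $r$. Worker $v$ reports $(\varphi,g)$, and each other worker $w$ reports $(\varphi,\mu(w))$. Repeated entries and $\varnothing$ are omitted. If $z$'s favorite is not $g$, she is $\mu(w)$ for some $w\notin\{z,v\}$, and by stability she prefers $w$ to $z$.

In any matching that is stable for the reports, $v$ has $\varphi$, and so each original $w\notin\{z,v\}$ has $\mu(w)$. Then $g$ goes to $\omega$ in state $1$ and to $z$ in state $2$, and the other of these two workers has $r$. This matching is unique. Under the true preferences it is blocked by $(\varphi,z)$ in state $1$ and by $(\varphi,\omega)$ in state $2$.

\step{Incentives in Cases A and B.} Worker $v$ has his favorite. When anyone else deviates, $\varphi$ never goes past $v$. Hence no non-deviating original worker $w\notin\{z,v\}$ ever rejects $\mu(w)$.

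An original worker $w\notin\{z,v\}$ cannot obtain $\varphi$. In Case B he already has his best other firm. In Case A, he can hear only from $\mu(w)$, from $r$, from firms that covet him, and from $g$ if she ranks him above $z$. He covets none of these, so he cannot gain.

Suppose a deviation gives $z$ or $\omega$ the firm $\varphi$ in some state. Then $v$ never rejects $g$. The states differ only below $v$ on $g$'s list, so the run is the same in both states. By \eqref{e:util}, the deviation is unprofitable.

Otherwise the deviator obtains $\varphi$ in neither state. Worker $z$ cannot obtain $g$ in state $1$, where she stops at $\omega$. By \eqref{e:P}, he gets at most $r$ in state $1$ and at most $g$ in state $2$. Worker $\omega$ cannot obtain $g$ in state $2$, because $z$ would reject her only for a firm that never proposes to him. So $\omega$ gets at most $r$ in state $2$. (If $r=\varnothing$, then $\mu$ matches all firms, and no other firm reaches $\omega$.) In state $1$ he already had his favorite. Neither worker gains.

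\step{The economy in Case C.} Here $m\ge n\ge2$. Label the firms so that $f_i=\mu(w_i)$. Worker $\omega$ ranks $f_1,f_2,\varphi$ first, in that order. Firm $f_1$ ranks $\omega$ second, and $f_2$ ranks him first. In state $i$, firm $\varphi$ ranks $\omega$ first and $w_i$ second. Workers $w_1$ and $w_2$ value $\varphi$ at more than $\bar u/\min\{p,1-p\}$.

In a stable matching $\omega$ has $f_1$ or $f_2$, so $\varphi$ has $w_i$ in state $i$. The rest is forced by pairing mutual first choices among those remaining. We get $(f_1,\omega)$ and $(f_2,w_2)$ in state $1$, and $(f_1,w_1)$ and $(f_2,\omega)$ in state $2$. Every $w_j$ with $j\ge3$ has $f_j$. So each state has a unique stable matching.

\step{Reports and outcome in Case C.} Worker $\omega$ reports $(f_1,\varphi)$, and each $w_j$ with $j\ge3$ reports $(\varphi,f_j)$. If $m=n$, then $w_1$ reports $(\varphi,f_2,f_1)$ and $w_2$ reports $(\varphi)$. If $m>n$, then $w_1$ reports his true list with $f_1$ deleted and $w_2$ reports $(\varphi,f_2)$.

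In a matching that is stable for the reports, $w_1$ does not have $f_1$. (When $m=n$, he is the only worker listing $f_2$.) So $\omega$ has $f_1$, worker $w_i$ has $\varphi$ in state $i$, and $w_j$ has $f_j$ for $j\ge3$. In state $2$, worker $w_1$ has his favorite among $f_2$ and the firms unmatched under $\mu$, and $(f_1,w_1)$ blocks. In state $1$, $f_2$ and $w_2$ are matched if $m>n$. If $m=n$, both are unmatched and they block. In each state the matching is unique.

\step{Incentives in Case C.} Worker $\omega$ has his favorite, and so does $w_i$ in state $i$. When anyone else deviates in state $i$, firm $\varphi$ does not go past $w_i$, firm $f_1$ does not go past $\omega$, and no non-deviating $w_j$ with $j\ge3$ rejects $f_j$. Only two gains are therefore possible. Worker $w_1$ might obtain $f_1$ in state $2$, and, if $m=n$, worker $w_2$ might obtain $f_2$ in state $1$.

In either event $f_1$ never reaches $\omega$. In the second, this is because $w_1$ never hears from $f_2$, and $\varphi$ cannot leave $\omega$ before $f_1$ arrives. So $\varphi$ stays with $\omega$, and the run is the same in both states. The deviator earns at most $\bar u$, which is less than his equilibrium payoff.
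\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:entrants}]
Split the indices into two \emph{blocks}, $\{1,2\}$ and $\{3,4\}$, and let $i'$ be the other index in the block of $i$. Firm $f_i$ ranks $w_i$ first and $w_{i'}$ second. Worker $w_i$ gets $12$ from $f_i$, gets $1$ from $f_{i'}$, and gets $10$ and $11$ from the two firms of the other block. The SPC holds, and the stable matching pairs $f_i$ with $w_i$. Let $\nu(w_i)=f_{i'}$. Suppose that an equilibrium implements $\nu$ with probability $1-\varepsilon>8/9$, and call the states in which it does so \emph{regular}.

\step{Common observations.} In a regular state $w_i$ rejects $f_i$, so his favorite firm is an entrant. That firm does not propose to him in a regular state, so an entrant worker holds her. There is thus an entrant on each side, and in all three parts the four workers have the same favorite $\varphi$.

Every other firm is worth at most $12$ to $w_i$. This needs an argument only in part 2. There, a stable matching must pair $\varphi$ with the entrant worker, so all other entrant firms are unmatched and hence worse than $f_i$.

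Let $G_i$ be the set of states in which $w_i$ obtains $\varphi$ in equilibrium. States outside $G_i$ contribute at most $(1-\varepsilon)+12\varepsilon=1+11\varepsilon$ to his payoff. Say that a report \emph{keeps} $\varphi$ if it gives him $\varphi$ throughout $G_i$. The report $(\varphi,f_i)$ gives him at least $12$ in each regular state, as one sees by replaying the run up to $f_i$'s proposal to him. Since $12(1-\varepsilon)>1+11\varepsilon$,
\begin{equation}\label{e:star}
\text{for no $i$ does the report $(\varphi,f_i)$ keep $\varphi$.}
\end{equation}

\step{Part 2.} Let $\omega$ be the entrant worker. In every state, stability forces $\varphi$ to rank $\omega$ first, and $\omega$ to prefer $\varphi$ to all other entrant firms. If $\varphi$ is his favorite, he never rejects her, and every $G_i$ is empty.

Otherwise his favorite is some $f_j$. If $\varphi$ ranked $w_j$ second in some state, the matching with pairs $(\varphi,w_j)$, $(f_j,\omega)$, and $(f_i,w_i)$ for $i\ne j$ would be stable there. This violates core preservation. So $\varphi$ always reaches another original worker before $w_j$ and stays with him, and $G_j$ is empty. Either way \eqref{e:star} fails.

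\step{The entrant-free run.} In parts 1 and 3, $\varphi$ is the only entrant firm. Given the original workers' reports, call the run of DA in $\M$ the \emph{entrant-free run}. As long as $\varphi$ has not proposed to an original worker, deleting all proposals that involve entrants leaves an initial segment of the entrant-free run. Until then, an original firm proposes to an entrant worker only if she prefers him to her entrant-free assignment. Looking at a regular state shows that, under the equilibrium reports, the entrant-free run yields $\nu$.

\step{Part 3.} Suppose that in some state, before reaching an original worker, $\varphi$ is rejected by an entrant worker who lists her. He has then heard from an original firm $f$ that he lists above $\varphi$, and $f$ prefers him to $\nu(f)$. Since $f$'s preferences do not depend on the state, she also proposes to him in regular states. He then ends up with an original firm there, which is impossible.

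So in each state of $G_i$, everyone ahead of $w_i$ on $\varphi$'s list omits her from his report. The report $(\varphi,f_i)$ then keeps $\varphi$, contradicting \eqref{e:star}.

\step{Part 1.} Let $\omega$ be the entrant worker. He holds $\varphi$ in regular states, so he lists her. Let $L$ be the set of firms that he lists above $\varphi$. In a state where $\varphi$ ranks $\omega$ first, he rejects her exactly when some firm in $L$ prefers him to her entrant-free assignment. Consequently, a report by $w_i$ that begins with $\varphi$ keeps $\varphi$ if no firm in $L$ does better than under $\nu$ in the resulting entrant-free run.

The set $L$ contains a firm from each block. To see this, note that in the equilibrium entrant-free run, firms propose only within their own block. Whatever $w_i$ reports, the other block's proposals can be made first, so its firms do no better than under $\nu$. If $L$ had no firm from the block of $w_i$, then $(\varphi,f_i)$ would keep $\varphi$, contradicting \eqref{e:star}.

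Let $R_i$ list $\varphi$ and then the two firms outside the block of $w_i$. This report rejects both firms that propose to $w_i$ in the equilibrium entrant-free run. That run can be replayed, so $R_i$ keeps $\varphi$. We claim that in each regular state there is an $i$ such that $w_i$ is matched when he alone deviates to $R_i$.

Fix a regular state, with outcome $\nu\cup\{(\varphi,\omega)\}$. The \emph{successor} of a worker is the first worker after him on his partner's list who reports that firm above his own partner, if there is one. Worker $\omega$ has a successor. So does each worker whose partner is in $L$, since that firm has not yet proposed to $\omega$. An original worker's successor is never in his own block, because his partner has already proposed to both of its workers.

When $w_i$ deviates to $R_i$, replay the equilibrium run and continue with his rejected partner. The rejections follow the path of successors from $w_i$ until he accepts a firm, the path revisits a worker, or the path ends.

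If the successors form a cycle, choose an original worker $w_i$ on it. His predecessor's partner is $\varphi$ or a firm from the other block, so he becomes matched. If there is no cycle, every path ends at an original worker. If the path from $w_i$ ends in the other block, the last displaced firm goes down her list until she reaches $w_i$, and again he is matched.

So if the claim fails, each original worker's path ends in his own block, and paths starting in different blocks never meet. Now take one worker from each block whose partner is in $L$. Neither has his successor in his own block or in the other block. Both therefore have successor $\omega$, and their paths meet. This contradiction proves the claim.

By the claim, some $R_i$ earns at least $10$ on a set of regular states of probability at least $(1-\varepsilon)/4$. Since $R_i$ keeps $\varphi$, equilibrium requires $10(1-\varepsilon)/4\le1+11\varepsilon$. This gives $\varepsilon\ge1/9$, a contradiction.
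\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:limits}]
\emph{Part 1.} Let $\eta\le\varepsilon$ be the probability that $\nu$ is not implemented. Let $H$ be the largest utility of an original worker from an entrant firm, and let $q_w$ be the probability that $w$ is matched to an entrant firm.

Suppose $(f,w)$ blocks $\nu$. Whenever $\nu$ is implemented, $f$ proposes to $w$. Replaying the run up to that proposal shows that he obtains $f$ in all such states by listing only $f$. Hence
\[
(1-\eta)\bigl(u_w(\nu(w))+\delta\bigr)\le(1-\eta)\,u_w(\nu(w))+\eta\bar u+q_wH,
\]
and so $q_wH\ge\delta-\varepsilon(\delta+\bar u)\ge\delta/2$.

Each of the $B$ workers is thus matched to an entrant firm in some state. This happens only in states where $\nu$ is not implemented, and to at most $k$ workers in each. There are therefore at least $B/k$ such states, and at least one other. Also $\sum_wq_w\le k\varepsilon$, so summing over the $B$ workers gives $k\varepsilon H\ge B\delta/2$.

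\emph{Part 2.} Let $w$ be the original worker. Choose an original firm $c$ that is not among the first $k+1$ entries of any entrant worker's list. Whatever $w$ reports, $c$ is never matched to an entrant in a matching that is stable for the reports. Indeed, the other workers hold at most $k$ of that entrant's first $k+1$ firms, and he would block with a remaining one.

Suppose $w$ is unmatched in some state. Then $c$ is unmatched there, so $w$ does not list her. Let him append $c$ to his list. In every state where he was unmatched, he is now matched, since otherwise he and $c$ would block.

Consider a state where he was matched. By Fact~\ref{f:rural}, he is matched in every matching that was stable for the old reports, so all of these remain stable. By Fact~\ref{f:rural} again, $c$ is unmatched in every matching that is stable for the new reports, so no new ones appear. The outcome in that state is unchanged. The deviation is therefore profitable, a contradiction.
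\end{proof}

\end{document}
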